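# A stress-function proof of microlocal linearization stability for the Einstein–scalar field equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kurylev, Lassas and Uhlmann proved that the Einstein–scalar field equations admit conserved sources whose linearization is a conormal distribution with any admissible principal symbol. We give a short proof in which the source is explicit: it comes from applying a second-order differential operator of Airy type to one scalar function. A constant-coefficient identity, checked in two lines, replaces the symbolic constructions of the earlier proofs.

## 1. The theorem

We use the setting of [1]. Let $(M,\hat g)$ be a smooth globally hyperbolic spacetime of dimension four, with connection $\hat\nabla$. Write $M=\mathbb R\times N$, where the slices $\{t\}\times N$ are spacelike Cauchy surfaces for a metric with wider light cones than $\hat g$. They remain so for every small compactly supported perturbation of $\hat g$.

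On $M_0=\{t<t_0\}$, consider a metric $g$, scalar fields $\phi=(\phi_1,\dots,\phi_L)$ and a source $F=(F^1,F^2)$ satisfying

$$
\operatorname{Ein}_{\hat g}(g)=\mathbf T(g,\phi)+F^1,\qquad
\Box_g\phi_\ell-m^2\phi_\ell=F^2_\ell,\qquad
(g,\phi)=(\hat g,\hat\phi)\ \text{ for } t<0. \tag{1}
$$

Here

$$
\mathbf T(g,\phi)=\sum_\ell\Big(\nabla\phi_\ell\otimes\nabla\phi_\ell-\tfrac12\big(g^{ab}\partial_a\phi_\ell\,\partial_b\phi_\ell+m^2\phi_\ell^2\big)g\Big),
$$

and $\operatorname{Ein}_{\hat g}$ is the reduced Einstein tensor of the wave gauge. Its trace reversal is $-\frac12g^{ab}\hat\nabla_a\hat\nabla_b\,g$ plus a smooth function of $(x,g,\hat\nabla g)$. The background $(\hat g,\hat\phi)$ is smooth on $M$ and solves (1) with $F=0$.

The source must obey the conservation law $\operatorname{div}_g(\mathbf T+F^1)=0$. Since $\operatorname{div}_g\mathbf T=\sum_\ell(\Box_g\phi_\ell-m^2\phi_\ell)\nabla\phi_\ell$, for solutions of (1) this law is equivalent to

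$$
\operatorname{div}_gF^1+\sum_\ell F^2_\ell\,\nabla\phi_\ell=0. \tag{2}
$$

Its linearization at the background is

$$
\operatorname{div}_{\hat g}f^1+\sum_\ell f^2_\ell\,\nabla\hat\phi_\ell=0. \tag{3}
$$

**Definition.** Let $q\ge3$ be an integer. A compactly supported source $f=(f^1,f^2)$ is *$q$-integrable* if there are solutions $(g_\varepsilon,\phi_\varepsilon,F_\varepsilon)$ of (1) and (2), for $|\varepsilon|\le\varepsilon_0$ with some $\varepsilon_0>0$, such that:

- they are jointly $C^q$ on $[-\varepsilon_0,\varepsilon_0]\times\overline{M_0}$;
- they equal $(\hat g,\hat\phi,0)$ when $\varepsilon=0$, and also outside a fixed compact subset of $\overline{M_0}$;
- $\partial_\varepsilon F_\varepsilon|_{\varepsilon=0}=f$ and $\operatorname{supp}F_\varepsilon\subset\operatorname{supp}f$.

Let $V\subset(0,t_0)\times N$ be a coordinate neighbourhood of a point $y$. Let $Y$ be a surface through $y$, given near $y$ by $b^1\cdot x=b^2\cdot x=0$, and put $\xi(\theta)=\theta_1b^1+\theta_2b^2$. As in [1], $f\in\mathcal I^n(Y)$ means that

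$$
f(x)=\operatorname{Re}\int_{\mathbb R^2}e^{i\xi(\theta)\cdot x}\,\sigma(x,\theta)\,d\theta \tag{4}
$$

with a classical symbol $\sigma$ of order $n$. The principal symbol of $f$ at $(x,\xi(\theta))\in N^*Y$ is the leading homogeneous term of $\sigma(x,\theta)$.

**Theorem.** *Suppose that the covectors $\nabla\hat\phi_\ell(y)$ span $T_y^*M$. Let $0\ne\eta\in N_y^*Y$, and let $\mathcal W\subset N^*Y$ be a conic neighbourhood of $(y,\eta)$. Let $d\in\mathbb R^L$, and let $c$ be a symmetric matrix with*

$$
\hat g^{lk}(y)\,\eta_l\,c_{kj}=0\quad\text{for all }j. \tag{5}
$$

*Then for every $q\ge3$ and $n\le-q-7$ there is $f\in\mathcal I^n(Y)$, compactly supported in $V$, such that:*

1. *its symbol vanishes outside $\mathcal W$, and its principal symbol at $(y,\eta)$ is $(c,d)$;*
2. *it satisfies (3) and is $q$-integrable.*

This contains the main theorem of [1], Theorem 1.2 there. Section 4 matches the two formulations.

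## 2. Earlier proofs and what is new

The difficulty is that (3) couples two orders. If $f^1$ has order $n$, its divergence normally has order $n+1$, which is too singular to be balanced by $f^2$. The leading term must therefore cancel everywhere on $N^*Y$. The next term must then be arranged to produce the prescribed value $d$.

**The original proof [1].** Kurylev, Lassas and Uhlmann introduce an auxiliary model with modified potentials and adaptive sources. They solve five nonlinear pointwise equations for these sources by a fixed point argument, which requires a fifth scalar field. They then compute with subprincipal symbols and derivatives of principal symbols, and reach $(c,d)$ by a codimension count.

**The simplest earlier proof known to me [2, §3].** Kurylev, Lassas, Oksanen and Uhlmann need only four fields with independent differentials, and they remark that spanning suffices. Their construction is still symbolic. It introduces the rank six bundle over $N^*Y$ defined by (5), and builds the source from a section of that bundle by the calculus of conormal distributions. Uhlmann and Wang [3] use microlocal linearization stability as a hypothesis.

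**The present proof.** The new ingredient is Lemma 1: every admissible $(c,d)$ is a value of the principal symbol of an explicit *differential* operator whose entire range satisfies (3). Both orders are then handled by one exact identity, and the conditions on support and microsupport are automatic.

The proof needs no auxiliary model, subprincipal symbol, bundle of symbols or dimension count. Conormal distributions enter only at the end, through differentiation under an integral sign. The same operator can be applied to any other sufficiently regular input, such as a wave packet.

Two ideas are borrowed. Letting the scalar sources absorb the conservation law comes from [1], and its four-field form from [2]. Formula (6) is an inhomogeneous version of Airy's stress function [4]; similar potentials localize plane waves in [5].

Like the earlier proofs, ours uses the standard existence theorem for quasilinear wave equations with small sources (see [6, 7]). We state the form we need and, for completeness, prove it in the appendix. Write $w=(g-\hat g,\phi-\hat\phi)$.

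**Proposition (standard).** *Let $q\ge3$, and let $h$ be a $C^{q+3}$ section of a vector bundle, compactly supported in $(0,t_0)\times N$. Let $A$ and $B$ be smooth near $\{w=0,\ \hat\nabla w=0\}$, with $A(x,0,0)=0$. For small $|\varepsilon|$, the problem*

$$
g^{ab}\hat\nabla_a\hat\nabla_bw=A(x,w,\hat\nabla w)+\varepsilon B(x,w,\hat\nabla w)\,h,\qquad w=0\ \text{ for } t\le0, \tag{W}
$$

*has solutions $w_\varepsilon$ on $\overline{M_0}$, supported in a fixed compact set, with $w_0=0$. Both $w_\varepsilon$ and $\hat\nabla w_\varepsilon$ are jointly $C^q$ in $(\varepsilon,x)$.*

## 3. Proof of the theorem

Relabel the fields so that $\nabla\hat\phi_1,\dots,\nabla\hat\phi_4$ form a coframe on an open set $O$ with $y\in O\subset V$.

Wherever $\nabla\phi_1,\dots,\nabla\phi_4$ form a coframe, equation (2) determines $F^2_1,\dots,F^2_4$ from the other components of $F$. Let $\Pi_{g,\phi}F$ be the source obtained from $F$ by recomputing these four components in this way. Thus $\Pi_{g,\phi}F$ always satisfies (2), and it equals $F$ if $F$ already does.

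For an operator $D=\sum_{|\gamma|\le2}D_\gamma(x)\partial^\gamma$, write $\sigma_D(x,\xi)=\sum_{|\gamma|=2}D_\gamma(x)\xi^\gamma$. This principal symbol does not depend on the coordinates.

**Lemma 1.** *Near $y$ there is a second-order differential operator $D$ with smooth real coefficients, taking scalar functions to sources, such that $Du$ satisfies (3) for every $u$, and $\sigma_D(y,\eta)=(c,d)$.*

*Proof.* Make a linear change of normal coordinates at $y$ so that $\eta=dx^1$. The Christoffel symbols $\hat\Gamma$ vanish at $y$. The symbol of a second-order operator at $(y,\eta)$ is its coefficient of $\partial_1^2$ at $y$.

Raise and lower indices with $\hat g$, and let $\alpha,\beta$ range over $2,3,4$. Condition (5) says that $c^{1k}=0$. Put $v^k=-\sum_\ell d_\ell\nabla^k\hat\phi_\ell(y)$, and regard $c^{jk}$ and $v^k$ as constants. Given $u$, set $Z^\beta=v^\beta u-c^{\alpha\beta}\partial_\alpha u$ and define a symmetric tensor $P=Pu$ by

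$$
P^{\alpha\beta}=c^{\alpha\beta}\partial_1^2u,\qquad
P^{1\beta}=P^{\beta1}=\partial_1Z^\beta,\qquad
P^{11}=v^1\partial_1u-\partial_\beta Z^\beta. \tag{6}
$$

The coefficient of $\partial_1^2u$ in $P$ is $c$. Moreover,

$$
\begin{aligned}
\partial_jP^{j\beta}&=\partial_1^2\big(Z^\beta+c^{\alpha\beta}\partial_\alpha u\big)=v^\beta\partial_1^2u,\\
\partial_jP^{j1}&=v^1\partial_1^2u-\partial_1\partial_\beta Z^\beta+\partial_\beta\partial_1Z^\beta=v^1\partial_1^2u.
\end{aligned}
$$

Hence

$$
\hat\nabla_jP^{jk}=v^k\partial_1^2u+\hat\Gamma^j_{ja}P^{ak}+\hat\Gamma^k_{ja}P^{ja}.
$$

So $u\mapsto\operatorname{div}_{\hat g}Pu$ has order only two, and its symbol at $(y,\eta)$ is $v$.

Define

$$
Du=\Pi_{\hat g,\hat\phi}\big(Pu,\ (d_\ell\,\partial_1^2u)_{\ell=1}^L\big).
$$

This satisfies (3). Its four recomputed components are given by

$$
\sum_{\ell\le4}(Du)^2_\ell\,\nabla\hat\phi_\ell=-\operatorname{div}_{\hat g}Pu-\sum_{\ell\ge5}d_\ell\,(\partial_1^2u)\,\nabla\hat\phi_\ell .
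$$

The right side has order two in $u$. By the choice of $v$, its symbol at $(y,\eta)$ is $\sum_{\ell\le4}d_\ell\nabla\hat\phi_\ell(y)$. These four components therefore have order two and symbols $d_1,\dots,d_4$. ∎

**Lemma 2.** *Every $f\in C_c^{q+4}(O)$ that satisfies (3) is $q$-integrable.*

*Proof.* Substitute

$$
F=\varepsilon\,\Pi_{g,\phi}f \tag{7}
$$

into (1). This source is defined when $(w,\hat\nabla w)$ is small, is supported in $\operatorname{supp}f$, and satisfies (2). It is linear in $h=(f,\hat\nabla f^1)\in C^{q+3}$, with coefficients that are smooth functions of $(x,w,\hat\nabla w)$. We may cut these coefficients off outside a neighbourhood of $\operatorname{supp}f$.

After trace reversal of its first equation, (1) therefore has the form (W). Here $A(x,0,0)=0$ because the background is a solution. The Proposition gives $(g_\varepsilon,\phi_\varepsilon)$, and (7) gives $F_\varepsilon$, all jointly $C^q$. Finally, $F_0=0$, and $\partial_\varepsilon F_\varepsilon|_{\varepsilon=0}=\Pi_{\hat g,\hat\phi}f=f$ by (3). ∎

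*Proof of the Theorem.* Return to the coordinates of (4), and write $\eta=\xi(\theta^0)$. Choose a smooth scalar function $a(x,\theta)$ that is homogeneous of degree $n-2$ for $|\theta|\ge|\theta^0|$ and has $a(y,\theta^0)=1$. Take its support in the product of a small compact neighbourhood of $y$ and a narrow cone about $\theta^0$. The neighbourhood should lie in $O$ and in the domain of $D$, and the part of the support over $Y$ should lie in $\mathcal W$. Set

$$
f=Du,\qquad u=-\operatorname{Re}\int_{\mathbb R^2}e^{i\xi(\theta)\cdot x}a(x,\theta)\,d\theta .
$$

Since $D$ is real, differentiation under the integral sign gives (4) with

$$
\sigma=-\sum_{|\gamma|\le2}D_\gamma(x)\big(\partial_x+i\xi(\theta)\big)^\gamma a .
$$

This is a classical symbol of order $n$, supported in $\operatorname{supp}a$. Its leading term is $\sigma_D(x,\xi(\theta))\,a(x,\theta)$, which equals $(c,d)$ at $(y,\theta^0)$.

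Because $n+q+4\le-3$, the integral (4) still converges absolutely after $q+4$ differentiations. Thus $f\in C_c^{q+4}(O)$. It satisfies (3) by Lemma 1, and it is $q$-integrable by Lemma 2. ∎

**Remark (prescribing the whole principal symbol).** In [2] the principal symbol is prescribed along $N^*Y$ rather than at one point. This also follows from the two lemmas.

The pairs $(c,d)$ satisfying (5) form a bundle of rank $L+6$ over the nonzero covectors. The symbol of any $D$ from Lemma 1 is a section of this bundle, as the third-order part of (3) shows. Choose $L+6$ such operators $D_i$ whose symbols form a basis at $(y,\eta)$. These symbols form a frame on a conic neighbourhood, so every homogeneous section supported there is the principal symbol of some $\sum_iD_iu_i$. A partition of unity handles every section of degree $n$ with compact base support in $Y\cap O$. Since (3) is linear, Lemma 2 applies to the resulting sum.

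## 4. Comparison with the formulation in [1]

**Hypothesis.** Condition A of [1] says that, at each point of the observation region, some five of the vectors $(\nabla\hat\phi_\ell,\hat\phi_\ell)\in\mathbb R^5$ are independent. Their projections $\nabla\hat\phi_\ell$ then span the cotangent space, which is our hypothesis. The assumptions in [1] that $Y$ is spacelike and $\eta$ is lightlike are not needed.

**Regularity.** In [1] the family depends "smoothly" on $\varepsilon$ in $C^{s_1}(M_0)$, with $s_1\ge13$. The sources have finite regularity, and the dependence stated in the proof there is $C^4$ [1, §5]. We likewise read "smoothly" as finite-order smoothness, and obtain any prescribed order $p$. Take $q=s_1+p$ and $n_1=q+7$. For all $n\le-n_1$, joint $C^q$ regularity and the fixed compact support make the family $C^p$ in $\varepsilon$ with values in $C^{s_1}(M_0)$.

**The tangent of the family.** Differentiating (1) shows that $\partial_\varepsilon(g_\varepsilon,\phi_\varepsilon)|_{\varepsilon=0}$ solves the linearized system with source $f$ and vanishes for $t<0$. By uniqueness for linear wave systems, it is the linearized solution $(\dot g,\dot\phi)$.

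**Supports.** In [1], $V$ lies in the observation region $U^+_{\hat g}$, and $F_\varepsilon$ must also be supported in $U^+_{g_\varepsilon}$. Here $U_g$ is the union of the timelike $g$-geodesic segments with initial data in a fixed open subset of $TM$. The set $U_g^+$ is the part of $U_g$ in the chronological future of a point of the observer at a time $t\ge0$.

Let $x\in U^+_{\hat g}$ lie on one of these geodesics, and perturb $x$ and the metric slightly. Following a nearby geodesic back from the new point gives initial data in the same open set. Timelike curves also remain timelike under small changes of the metric and of their endpoints. By compactness, $\operatorname{supp}F_\varepsilon\subset\operatorname{supp}f\subset U^+_{g_\varepsilon}$ for small $\varepsilon$.

**A misprint.** The early sections of [1] print (3) with a factor $\frac12$ in front of the divergence. Differentiating the conservation law gives (3) as written here, and this is the form used in the proof in [1, §5].

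This proves [1, Theorem 1.2].

## Appendix. Proof of the standard Proposition

This is the usual Picard iteration. We treat $\varepsilon$ as an extra variable, so that regularity in $\varepsilon$ needs no separate argument.

We use the Sobolev embedding and product estimates, the basic energy inequality, and the following linear theory ([7], [8, Theorem 3.2.11]). A linear wave system with smooth coefficients on a globally hyperbolic spacetime, with smooth compactly supported right side, has a unique smooth retarded solution. That solution is supported in the causal future of the right side. It depends smoothly on parameters, by the energy estimates for difference quotients.

**Notation.** Let $Q\subset(0,t_0)\times N$ be a compact neighbourhood of $\operatorname{supp}h$. The set $K=J^+_{\hat g}(Q)\cap\overline{M_0}$ is compact by global hyperbolicity. Put $r=q+3$, $\varepsilon=\varepsilon_0\lambda$ and $\Omega=[-1,1]_\lambda\times[0,t_0]\times N$. For fields on $\Omega$ that vanish when $x\notin K$, set

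$$
\|z\|_j=\|z\|_{H^j(\Omega)}+\|\hat\nabla z\|_{H^j(\Omega)}.
$$

The $H^j$ norms include $\lambda$-derivatives, while $\hat\nabla$ acts only in $x$. Since $\dim\Omega=5$, we have $H^r\subset C^q$.

Split $A=A_1+A_2$, where $A_1$ is linear in $(w,\hat\nabla w)$ and $A_2$ vanishes to second order. Abbreviate $A(x,w,\hat\nabla w)$ to $A[w]$, and put

$$
\mathcal L_wz=g^{ab}\hat\nabla_a\hat\nabla_bz-A_1[z],
$$

where $g$ is the metric determined by $w$.

**Linear estimate.** For smooth $w,z$ as above with $\|w\|_r\le\rho$ and $\rho$ small, we claim that

$$
\|z\|_j\le C\,\|\mathcal L_wz\|_{H^j(\Omega)},\qquad j=0,\,r. \tag{8}
$$

Let a subscript $\tau$ mean that the measure is weighted by $e^{-2\tau t}$. Since $w$ is small in $C^1$, the basic energy inequality, integrated in $\lambda$, gives for large $\tau$

$$
\tau\|z\|_{0,\tau}\le C\,\|g^{ab}\hat\nabla_a\hat\nabla_bz\|_{L^2_\tau}.
$$

Apply this to $\partial_\lambda^i\hat\nabla^lz$ for $i+l\le j$, and commute the derivatives through. The curvature terms and $A_1$ contribute at most $C\|z\|_{j,\tau}$, with $C$ independent of $\tau$.

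The remaining commutators occur only for $j=r$, and in each of them a derivative falls on $g^{-1}-\hat g^{-1}$. The product estimate in $H^{r-1}(\Omega)$ bounds them by

$$
C_\tau\|w\|_{H^r}\|\hat\nabla^2z\|_{H^{r-1}}\le C'_\tau\,\rho\,\|z\|_{r,\tau}.
$$

Fix $\tau$ large and then take $\rho$ small. Both contributions are absorbed, and (8) follows.

**Iteration.** Choose smooth $h_i$ supported in $Q$ with $\|h_i-h\|_{H^r}\le2^{-i}$. Put $\varepsilon_0=\rho^2$ and $w^0=0$. Let $w^{i+1}$ be the retarded solution of

$$
\mathcal L_{w^i}w^{i+1}=A_2[w^i]+\varepsilon_0\lambda\,B[w^i]\,h_i .
$$

Suppose that $w^i$ vanishes outside $K$ and $\|w^i\|_r\le\rho$. Then $\mathcal L_0w^{i+1}$ vanishes outside $K$. So does $w^{i+1}$, because $K$ contains its own $\hat g$-causal future in $\overline{M_0}$. By (8) and the product estimates,

$$
\|w^{i+1}\|_r\le C(\rho^2+\varepsilon_0)\le\rho
$$

for small $\rho$. Thus the iteration continues indefinitely.

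Subtract consecutive equations and use $\|w^i\|_{C^2}\le C\rho$. Estimate (8) with $j=0$ gives

$$
\|w^{i+1}-w^i\|_0\le C\rho\,\|w^i-w^{i-1}\|_0+C\,2^{-i}.
$$

If $C\rho\le\frac12$, the sequence converges in $\|\cdot\|_0$, and by interpolation in $\|\cdot\|_{r-1}$. Its limit solves (W), vanishes outside $K$, and satisfies $\|w\|_r\le\rho$. Hence $w$ and $\hat\nabla w$ are jointly $C^q$. Every iterate vanishes at $\lambda=0$, so $w_0=0$. ∎

## References

[1] Y. Kurylev, M. Lassas, G. Uhlmann, *Linearization stability results and active measurements for the Einstein-scalar field equations*, arXiv:1405.3384 (2014).

[2] Y. Kurylev, M. Lassas, L. Oksanen, G. Uhlmann, *Inverse problem for Einstein-scalar field equations*, Duke Math. J. 171 (2022); arXiv:1406.4776.

[3] G. Uhlmann, Y. Wang, *Determination of space-time structures from gravitational perturbations*, Comm. Pure Appl. Math. 73 (2020), 1315–1367.

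[4] G. B. Airy, *On the strains in the interior of beams*, Philos. Trans. Roy. Soc. London 153 (1863), 49–79.

[5] C. De Lellis, L. Székelyhidi Jr., *The Euler equations as a differential inclusion*, Ann. of Math. 170 (2009), 1417–1436.

[6] T. J. R. Hughes, T. Kato, J. E. Marsden, *Well-posed quasi-linear second-order hyperbolic systems with applications to nonlinear elastodynamics and general relativity*, Arch. Rational Mech. Anal. 63 (1977), 273–294.

[7] H. Ringström, *The Cauchy Problem in General Relativity*, European Mathematical Society, 2009.

[8] C. Bär, N. Ginoux, F. Pfäffle, *Wave Equations on Lorentzian Manifolds and Quantization*, European Mathematical Society, 2007.
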